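\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\IN{\mathbb{N}}
\def\Baire{{\IN^\IN}}
\def\Cantor{{2^\IN}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\C{\mathsf{C}}
\def\UC{\mathsf{UC}}
\def\J{\mathsf{J}}
\def\U{\mathsf{U}}
\def\Lim{\mathrm{lim}}
\def\Orb{\mathsf{Orb}}
\def\Step{\mathsf{Step}}
\def\dom{\mathrm{dom}}
\def\leqW{\leq_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}

\title{Loops, Orbits and Closed Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brattka's theorem on infinite loops in Weihrauch
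complexity: choice on Cantor space and choice on Baire space are closed under
infinite loops, the infinite loop of choice on the natural numbers is equivalent
to the limit map, and the infinite loop of the limit map is strictly stronger.
All lower bounds come from one program that reports its state when it is given
an impossible answer. This replaces the injective recursion theorem.
All upper bounds come from one tree of legal answers.
Apart from elementary computability theory, we use only the smn-theorem and
the limit lemma.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with algorithms that call a subroutine infinitely often,
where each call may depend on the answers to the earlier ones.
In Weihrauch complexity~\cite{BGP21} the subroutine is a {\em problem} $f$,
that is, a partial multivalued map from instances to solutions.
Countably many independent calls are described by the {\em parallelization}
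$\widehat{f}$ of Brattka and Gherardi~\cite{BG11}, and two consecutive calls by the
{\em compositional product}, studied by Brattka and Pauly~\cite{BP18}.
For infinitely many consecutive calls, Brattka~\cite{Bra26} introduced the
{\em infinite loop} $f^\infty$.
Brattka and Smischliaew~\cite{BS25} applied it to initial value problems, and
Pradic and Price~\cite{PP26} described a variant of it as a fixed point in a category
of containers.

Our goal is a simpler proof of the main theorem of~\cite{Bra26}, which is
Theorem~1.1 there. It concerns closed choice $\C_X$ on a space $X$ and the limit map
$\Lim$ on Baire space.

\begin{thm}[Brattka]
\label{thm:main}
The following hold:
\begin{enumerate}
\item $\C_\Cantor^\infty\equivW\C_\Cantor$ and $\C_\Baire^\infty\equivW\C_\Baire$,
\item $\C_\IN\lW\Lim\equivW\C_\IN^\infty\lW\Lim^\infty$.
\end{enumerate}
\end{thm}

\noindent
The output of $f^\infty$ lists the programs and the questions that occur in a run,
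but not the answers. Hence one needs a way to get information out of a loop.
In~\cite{Bra26} the information is written into the program text as a comment, using
dummy symbols. Together with the uniform recursion theorem this leads to an
injective recursion theorem, which is then used to show that $f\mapsto f^\infty$ is
monotone, that $f^\infty$ is parallelizable, and that it agrees with an auxiliary
operation $f^\omega$ for single-valued $f$.

We get the information by running the program instead of reading its text.
For the four problems in Theorem~\ref{thm:main}, questions can be posed so that no
correct answer starts with the digit $0$. This digit is then free to serve as the
command ``report your state''. The command never occurs during the loop, but we can
issue it afterwards to every program in the output.
A second simplification is to work with {\em orbits} of arbitrary problems.
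Both of our bounds then apply to all problems below a given one, and so monotonicity
is never needed. Figure~\ref{fig:comparison} compares the two proofs.

\begin{figure}[htb]
\centering
\small
\begin{tabular}{l|l|l}
{\bf task} & {\bf in \cite{Bra26}} & {\bf here}\\\hline
programming loops & uniform recursion, injection lemma, & Lemma~\ref{lem:report}\\
 & injective recursion (2.2--2.4) & \\\hline
changing the subroutine & monotonicity (4.1) & not needed\\\hline
lower bounds & parallelization (4.2), & Proposition~\ref{prop:lower}\\
 & comparison with $f^\omega$ (4.8) & \\\hline
upper bounds & countable independent choice (5.1), & Proposition~\ref{prop:upper}\\
 & limit computation with restarts (4.10) &
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{fig:comparison}
\end{figure}

Several ideas are borrowed. Guessing all answers in advance and refuting the first
wrong one is the idea of Brattka's countable independent choice
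theorem~\cite[Theorem~5.1]{Bra26}, which extends a theorem of Brattka, de~Brecht and
Pauly~\cite{BBP12}. We give this argument directly and observe that it also settles
the case of $\C_\IN$, by the familiar choice of the leftmost path in a tree without
dead ends. Consulting the jump about all possible discrete answers at once is a known
device, see for instance Valenti~\cite[Lemma~3.3]{Val26}.
The self-application in Lemma~\ref{lem:report} is that of Kleene's recursion
theorem~\cite{Kle38}, and procedures that disclose their state on request are known in
programming under the name of message passing~\cite{AS96}.\footnote{According
to~\cite{Bra26}, Pauly and others have an independent, unpublished proof that weak
K\H{o}nig's lemma is closed under infinite loops. We have not seen that proof.}

We construct the reporting programs in Section~\ref{sec:programs} and define orbits and
infinite loops in Section~\ref{sec:definitions}.
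Section~\ref{sec:lower} contains the lower bounds.
In Section~\ref{sec:choice} we prove the upper bounds and deduce Theorem~\ref{thm:main}.

\section{Programs that report their state}
\label{sec:programs}

In this section we write the only self-referential program that we need.
We denote the usual tupling functions on Baire space by $\langle q,p\rangle$ and
$\langle p_0,p_1,\dots\rangle$, the constant sequence with value $n$ by $\widehat{n}$,
and the sequence $p$ preceded by the digit $1$ by $1p$.
Let $\U:\In\Baire\to\Baire$ be the standard universal function and
$\U_q(p):=\U\langle q,p\rangle$.
We make no assumption on how programs are coded. We only use that $\U$ is computable
and satisfies Weihrauch's smn-theorem~\cite{Wei85}, \cite[Theorem~3.2.16]{Wei87}.

\begin{thm}[smn]
\label{thm:smn}
If $F:\In\Baire\to\Baire$ is computable, then some total computable
$S:\Baire\to\Baire$ satisfies $\U_{S(q)}(p)=F\langle q,p\rangle$ whenever the
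right-hand side is defined.
\end{thm}

\noindent
Applying this to an $F$ that ignores $q$, we see that every total computable function
has the form $\U_e$ with a computable $e\in\Baire$.

In the next lemma, $z$ should be thought of as a state, $K(z)$ as the question asked in
this state, and $H\langle z,r\rangle$ as the state reached after the answer $r$.

\begin{lem}[Reporting programs]
\label{lem:report}
For all computable $H,K:\In\Baire\to\Baire$ there is a total computable
$P:\Baire\to\Baire$ such that
\[
\U_{P(z)}(r)=
\begin{cases}
z & \text{if } r(0)=0,\\
\langle P(y),K(y)\rangle\ \text{ with } y:=H\langle z,r\rangle & \text{if } r(0)\neq0,
\end{cases}
\]
whenever the right-hand side is defined.
\end{lem}
\begin{proof}
Define $F\langle\langle e,z\rangle,r\rangle$ by the same case distinction, with
$\U_e\langle e,y\rangle$ in place of $P(y)$. Then $F$ is computable.
Take $S$ for $F$ as in Theorem~\ref{thm:smn}, fix a computable $e$ with $\U_e=S$, and
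put $P(z):=S\langle e,z\rangle$. Then $\U_e\langle e,y\rangle=P(y)$ for all $y$, so
$\U_{P(z)}(r)=F\langle\langle e,z\rangle,r\rangle$ is the required equation.
\end{proof}

\section{Infinite loops and orbits}
\label{sec:definitions}

In this section we fix our terminology; see~\cite{BGP21} for background.
The infinite loop of a problem is defined on the level of names, so we regard all
problems as maps $f:\In\Baire\mto\Baire$ that send a name of an instance to the set of
all names of its solutions.
Points of Baire space and of its subspaces are their own names, and $r\in\Baire$ is a
name of the number $r(0)$.\footnote{Computably equivalent representations work equally
well. The hypothesis of Proposition~\ref{prop:upper} does not depend on this choice.
In Lemma~\ref{lem:report} and Proposition~\ref{prop:lower} one applies the test
$r(0)=0$ after translating $r$ into our names, and one uses a computable name of $0$ or
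$\widehat{0}$ as the command.}
A problem $g$ is {\em Weihrauch reducible} to $f$, written $g\leqW f$, if there are
computable $H,K:\In\Baire\to\Baire$ such that all $z\in\dom(g)$ satisfy
\[
K(z)\in\dom(f)\quad\text{and}\quad H\langle z,r\rangle\in g(z)\text{ for all }r\in f(K(z)).
\]
The induced equivalence and strict order are written $\equivW$ and $\lW$.

\begin{defi}[Orbits]
An {\em orbit} of a problem $g$ is a finite or infinite sequence $z_0,z_1,\dots$ such
that $z_i\in\dom(g)$ and $z_{i+1}\in g(z_i)$ for any two consecutive members.
The instances of the problem $\Orb(g)$ are those $z_0$ for which every finite orbit
that starts in $z_0$ ends in $\dom(g)$. The solutions are all
$\langle z_0,z_1,\dots\rangle$ such that $z_0,z_1,\dots$ is an infinite orbit of $g$.
\end{defi}

\noindent
One step of a loop takes a program $q$ and a question $p$, and applies $q$ to an answer
to $p$. In terms of orbits, \cite[Definition~3.1]{Bra26} reads as follows.

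\begin{defi}[Infinite loops]
For a problem $f$ let
\[\Step_f\langle q,p\rangle:=\{\U_q(r):r\in f(p)\},\]
defined whenever $p\in\dom(f)$ and $f(p)\In\dom(\U_q)$.
The {\em infinite loop} of $f$ is $f^\infty:=\Orb(\Step_f)$.
\end{defi}

\noindent
We note that $\Step_f\leqW f$ holds via $K\langle q,p\rangle:=p$ and
$H\langle\langle q,p\rangle,r\rangle:=\U_q(r)$.

It remains to list the standard problems. Let $X=\IN$ or $X\In\Baire$.
An instance of {\em closed choice} $\C_X$ is an enumeration, with pauses allowed, of
basic open sets (singletons $\{n\}$ or cylinders $w\Baire$, respectively) whose removal
from $X$ leaves a non-empty set $A$. It is called a {\em name} of $A$, and the solutions
are the points of $A$.
For $X\In\Baire$ we regard $X^\IN$ as a subspace of $\Baire$ by tupling.
In this way $X^\IN=X$ for $X=\Cantor$ and for $X=\Baire$.
The {\em parallelization} $\widehat{f}$ takes $\langle p_0,p_1,\dots\rangle$ with all
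$p_n\in\dom(f)$ and asks for some $\langle r_0,r_1,\dots\rangle$ with $r_n\in f(p_n)$
for all $n$.
The map $\Lim$ sends $\langle p_0,p_1,\dots\rangle$ to the limit of the $p_n$ in Baire
space, if it exists, and $\J(p):=p'$ is the Turing jump of $p$.
We use Shoenfield's limit lemma in its uniform version $\Lim\equivW\J$
(see~\cite{BGP21}).

\section{Lower bounds for infinite loops}
\label{sec:lower}

In this section we show that, for each of our four problems $f$, the loop $f^\infty$
can follow the orbits of every problem below $f$.

\begin{prop}[Orbits from loops]
\label{prop:lower}
Let $f$ be one of $\C_\IN$, $\C_\Cantor$, $\C_\Baire$ and $\Lim$.
If $g\leqW f$, then $\Orb(g)\leqW f^\infty$.
\end{prop}
\begin{proof}
Let $g\leqW f$ via $H,K$. We can arrange that
\[r(0)\neq0\quad\text{for all $z\in\dom(g)$ and $r\in f(K(z))$.}\]
To this end we let $K$ ask about $\{n+1:n\in A\}$ instead of $A\In\IN$, about
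$\{1p:p\in A\}$ instead of $A\In\Cantor$ or $A\In\Baire$, and about
$\langle 1p_0,1p_1,\dots\rangle$ instead of $\langle p_0,p_1,\dots\rangle$ in the case
of $\Lim$. These shifts are computable on names, and $H$ can undo them on the answer.

Take $P$ from Lemma~\ref{lem:report}, and let $E(z):=\langle P(z),K(z)\rangle$ and
$D:=\dom(\Orb(g))$. If $z\in D$, then $z\in\dom(g)$ and $g(z)\In D$.
So for each $r\in f(K(z))$ the point $y:=H\langle z,r\rangle$ lies in $g(z)\In D$, and
$\U_{P(z)}(r)=E(y)$ because $r(0)\neq0$. Thus, for all $z\in D$,
\[E(z)\in\dom(\Step_f)\quad\text{and}\quad\Step_f(E(z))\In\{E(y):y\in g(z)\}.\]
Now let $z_0\in D$. By induction, every orbit of $\Step_f$ that starts in $E(z_0)$ has
the form $E(z_0),E(z_1),\dots$ for an orbit $z_0,z_1,\dots$ of $g$ inside $D$.
In particular, $E(z_0)\in\dom(f^\infty)$. Any solution in $f^\infty(E(z_0))$ provides
the programs $P(z_i)$ for such an infinite orbit, and we compute the orbit itself by
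$z_i=\U_{P(z_i)}(\widehat{0})$.
\end{proof}

\noindent
Working through a list of instances is a particular kind of orbit.

\begin{cor}[Parallelization]
\label{cor:parallel}
Each of these four problems $f$ satisfies $f\leqW\widehat{f}\leqW f^\infty$.
\end{cor}
\begin{proof}
For the first reduction, repeat the instance. For the second one, let
\[g\langle s,p_0,p_1,p_2,\dots\rangle:=\{\langle r,p_1,p_2,\dots\rangle:r\in f(p_0)\}\]
for $p_0\in\dom(f)$. Then $g\leqW f$. If all $p_n$ are in $\dom(f)$, then
$z_0:=\langle\widehat{0},p_0,p_1,\dots\rangle$ is an instance of $\Orb(g)$, and in every
orbit from $z_0$ the first component of $z_{n+1}$ belongs to $f(p_n)$.
Hence $\widehat{f}\leqW\Orb(g)\leqW f^\infty$.
\end{proof}

\section{Choice and orbits}
\label{sec:choice}

We now turn to the upper bounds. Here the universal function plays no role.

\begin{prop}[Orbits from choice]
\label{prop:upper}
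Let $X=\IN$ or $X\In\Baire$, and let $g\leqW\C_X$. Then
\begin{enumerate}
\item $\Orb(g)\leqW\C_{X^\IN}$,
\item $\Orb(g)\leqW\J$, if $X=\IN$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g\leqW\C_X$ via $H,K$, where a number $n$ is passed to $H$ as $\widehat{n}$.
For $z\in\dom(g)$ let $A(z)\In X$ be the non-empty set named by $K(z)$.

Let $z_0\in\dom(\Orb(g))$, and let $a=(a_0,a_1,\dots)$ be a finite or infinite sequence
in $X$. If $z_0,\dots,z_i$ is an orbit, then $z_i\in\dom(g)$, so $A(z_i)$ is defined.
If moreover $a_i\in A(z_i)$, then $z_{i+1}:=H\langle z_i,a_i\rangle$ prolongs the orbit.
Hence either $a_i\in A(z_i)$ holds for all indices $i$ of $a$, in which case we call $a$
{\em legal}, or this recursion reaches a first $i$ with $a_i\notin A(z_i)$.
The following hold uniformly in $z_0$.
\begin{itemize}
\item[(a)] The empty sequence is legal, and every finite legal sequence has a legal
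extension by one more element.
\item[(b)] From $z_0$ and an infinite legal sequence we can compute an infinite orbit
that starts in $z_0$.
\item[(c)] There is a machine that, given $z_0$ and $a$, halts if and only if $a$ is not
legal.
\end{itemize}
Here (a) holds because the sets $A(z_i)$ are non-empty, and (b) is the recursion above.
The machine for (c) dovetails one test for each index $i$ of $a$.
The $i$--th test composes the machines for $H$ and $K$ in order to produce $K(z_i)$ digit
by digit, and it halts when it finds a listed basic open set that contains $a_i$.
The machine halts as soon as one test does.
If $a$ is legal, then every test reads a name of a set $A(z_i)$ with $a_i\in A(z_i)$, and
no test halts. Otherwise the test for the first $i$ with $a_i\notin A(z_i)$ reads a name
of $A(z_i)$ and halts, so it does not matter what the later tests do.

(1) Given $z_0$, we enumerate the cylinders $w\Baire$ such that the machine from (c)
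halts after reading no more than the prefix $w$ of the tuple that codes $a$.
This is a name of the set $L\In X^\IN$ of infinite legal sequences.
By (a) the set $L$ is non-empty, and by (b) each of its points yields a solution.

(2) By (c) the set of illegal words in $\IN^*$ is c.e.\ in $z_0$, with an index that does
not depend on $z_0$. So we can decide legality of words uniformly from $z_0'$.
By (a) we can then compute, for $n=0,1,2,\dots$, the least $a_n$ such that
$(a_0,\dots,a_n)$ is legal. By (b) this yields a solution.
\end{proof}

\noindent
The main theorem follows by putting the two bounds together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Step_{\C_X}\leqW\C_X$, Proposition~\ref{prop:upper} applies to
$\C_X^\infty=\Orb(\Step_{\C_X})$.

(1) For $X=\Cantor$ and $X=\Baire$, Corollary~\ref{cor:parallel} and
Proposition~\ref{prop:upper}~(1) give
\[\C_X\leqW\C_X^\infty\leqW\C_{X^\IN}=\C_X.\]

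(2) We first recall why $\J\leqW\widehat{\C_\IN}$ holds.
Given $p$ and $n$, let $B_n:=\{t\in\IN:t\geq s\}$ if the $n$--th machine with oracle $p$
halts after exactly $s$ steps, and $B_n:=\IN$ if it never halts.
A name of $B_n$ is computable from $p$ and $n$, and for any $t\in B_n$ we find $p'(n)$ by
running the machine for $t$ steps.
With Corollary~\ref{cor:parallel} and Proposition~\ref{prop:upper}~(2) we get
\[\C_\IN\leqW\widehat{\C_\IN}\leqW\C_\IN^\infty\leqW\J\leqW\widehat{\C_\IN},\]
and hence $\C_\IN\leqW\C_\IN^\infty\equivW\J\equivW\Lim$.
Next, $\Orb(\J)$ is the map $p\mapsto\langle p,p',p'',\dots\rangle$, so
Proposition~\ref{prop:lower}, applied to $\J\leqW\Lim$, gives
\[\J\leqW\Orb(\J)\leqW\Lim^\infty.\]
Both separations can be seen on the input $\widehat{0}$.
Every instance of $\C_\IN$ has a computable solution, whereas $\J(\widehat{0})$ is not
computable. Thus $\J\nleqW\C_\IN$.
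A reduction $\Orb(\J)\leqW\J$ would make $\emptyset''$ computable from $\emptyset'$.
Thus $\Lim^\infty\nleqW\J$.
\end{proof}

\noindent
We have not reproved monotonicity of $f\mapsto f^\infty$ for arbitrary problems, and it
is not needed for the closure of the lower cones of $\C_\Cantor$ and $\C_\Baire$ either.
Indeed, $f\leqW\C_X$ implies $\Step_f\leqW\C_X$, so Proposition~\ref{prop:upper} applies
to $f^\infty$ directly. If $f$ even reduces to the restriction $\UC_X$ of $\C_X$ to
singletons, then all sets $A(z)$ in that proof can be taken to be singletons, and then
$L$ is a singleton too. In this way we also recover \cite[Theorem~5.1]{Bra26}.

\begin{cor}[Countable independent choice]
For every problem $f$ and every $X\In\Baire$,
\begin{enumerate}
\item $f\leqW\C_X$ implies $f^\infty\leqW\C_{X^\IN}$,
\item $f\leqW\UC_X$ implies $f^\infty\leqW\UC_{X^\IN}$.
\end{enumerate}
\end{cor}

\end{document}
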